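\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\Cyl}{\mathcal D}
\newcommand{\PP}{\mathsf P}
\newcommand{\RR}{\mathsf R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\q}{\mathsf q}
\newcommand{\W}{\mathsf W}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\met}{\mathsf d}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\cpl}{\mathsf{cpl}_e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
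\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An intrinsic Benamou--Brenier formula for stationary random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le p\le\infty$ we show that the Wasserstein metric $\W_p$ between stationary random measures is the minimal action among solutions of a continuity equation for the laws themselves. In contrast to the formula of Huesmann and M\"uller, no auxiliary probability space appears and the velocity field is only Borel. The proof rests on a stationary superposition principle. We also characterise the absolutely continuous curves and their tangent vectors, and prove dual formulas in terms of local functions.
\end{abstract}
\maketitle

\section{Introduction}

For $p>1$, the Wasserstein distance between probability measures $\mu_0,\mu_1$ on $\R^d$ with finite $p$-th moments satisfies the formula of Benamou and Brenier \cite{BB00},
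\[
W_p^p(\mu_0,\mu_1)=\min\Big\{\int_0^1\|v_t\|_{L^p(\mu_t)}^p\,dt\;:\;\partial_t\mu_t+\dive(v_t\mu_t)=0\Big\}.
\]
Its only unknowns are a curve joining $\mu_0$ to $\mu_1$ and a Borel velocity field. The same equation describes all absolutely continuous curves, and thereby yields the tangent spaces on which Otto's calculus is built, see \cite[Chapter 8]{AGS08}.

In this article we prove a formula with these features for the metric $\W_p$ of Erbar, Huesmann, Jalowy and M\"uller \cite{EHJM}. Let us first describe that metric. We write $\M$ for the locally finite measures on $\R^d$, $\theta_x\xi=\xi(\cdot+x)$ for the measure $\xi$ seen from $x$, and $\Lambda_n=[-n/2,n/2]^d$. Let $\Ps$ be the set of shift invariant laws $\PP$ on $\M$ whose intensity $\int\xi(\Lambda_1)\,d\PP$ equals one. By a \emph{Lagrangian} we mean a convex, lower semicontinuous function $L:\R^d\to[0,\infty]$, $L\not\equiv\infty$, with $L(z)\to\infty$ as $|z|\to\infty$. For $\PP_0,\PP_1\in\Ps$ put
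\begin{equation}\label{eq:static}
\C_L(\PP_0,\PP_1)=\inf_{(\Omega,\Q),\,(\xi,\eta)}\ \inf_{\q\in\cpl(\xi,\eta)}\E_\Q\Big[\int_{\Lambda_1\times\R^d}L(y-x)\,\q(dx,dy)\Big].
\end{equation}
The outer infimum is over probability spaces with a measure preserving flow which carry equivariant random measures $\xi\sim\PP_0$ and $\eta\sim\PP_1$. The inner one is over their equivariant couplings (see Section \ref{sec:setup}). For $1\le p<\infty$, $\W_p^p$ is the cost $\C_L$ with $L=|\cdot|^p$. We let $\W_\infty$ be the infimum of all $r$ for which some such $\q$ is concentrated on $\{|y-x|\le r\}$.

Huesmann and M\"uller \cite[Theorem 1.1, Corollary 4.11]{HM} found a dynamical formula for $\W_p$, $1<p<\infty$. It is an infimum over all probability spaces $(\Omega,\Q)$ as above, and over solutions of a continuity equation on $\Omega\times\R^d$ whose velocity fields obey local boundedness and Lipschitz conditions. Thus the outer layer of \eqref{eq:static} is still present, and the equation is not one for curves in $\Ps$.

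To find such an equation, suppose that in the configuration $\xi$ the mass at $x$ moves with velocity $v_t(\theta_x\xi)$. Let $\Cyl$ be the space of cylinder functions
\[
F(\xi)=\Psi\big(\xi(\varphi_1),\dots,\xi(\varphi_k)\big),\qquad k\in\N,\quad\Psi\in C_b^1(\R^k),\quad\varphi_j\in C_c^\infty(\R^d),
\]
where $\xi(\varphi)=\int\varphi\,d\xi$, and set
\[
\nabla F(\xi,x)=\sum_{j}\partial_j\Psi\big(\xi(\varphi_1),\dots,\xi(\varphi_k)\big)\nabla\varphi_j(x),\qquad
\D F(\xi)=\int_{\R^d}\nabla F(\theta_{-x}\xi,x)\,dx .
\]
Then $F$ changes at rate $\int\nabla F(\xi,x)\cdot v_t(\theta_x\xi)\,\xi(dx)$. Taking expectations under a stationary law $\PP_t$ with Palm measure $\PP_t^\circ$ leads to
\begin{equation}\label{eq:CE}
\int F\,d\PP_t-\int F\,d\PP_s=\int_s^t\!\!\int\D F\cdot v_r\,d\PP_r^\circ\,dr,\qquad F\in\Cyl,\quad 0\le s<t\le1.\tag{CE}
\end{equation}
A \emph{solution} of \eqref{eq:CE} consists of a weakly continuous curve $(\PP_t)_{t\in[0,1]}$ in $\Ps$ and a Borel map $v:[0,1]\times\M\to\R^d$ with $\int_0^1\int|v_t|\,d\PP_t^\circ\,dt<\infty$. Our main result is the following.

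\begin{thm}\label{thm:main}
For all $\PP_0,\PP_1\in\Ps$ and every Lagrangian $L$,
\[
\C_L(\PP_0,\PP_1)=\inf\int_0^1\!\!\int L(v_t)\,d\PP_t^\circ\,dt,
\]
where the infimum is over the solutions of \eqref{eq:CE} joining $\PP_0$ to $\PP_1$. It is attained when it is finite. Moreover, for every $1\le p\le\infty$,
\[
\W_p(\PP_0,\PP_1)=\min\|v\|_{L^p(dt\,\PP_t^\circ)}
\]
over the same solutions, with the convention $\min\emptyset=\infty$.
\end{thm}

Equation \eqref{eq:CE} involves only one-time marginals. The difficulty is therefore to produce from it a stationary joint law and an equivariant coupling. This is done by a superposition principle. Write $\Gamma=C([0,1];\R^d)$ and $e_t(\gamma)=\gamma_t$.

\begin{thm}\label{thm:super}
For every solution of \eqref{eq:CE} there is an equivariant random measure $\Xi$ on $\Gamma$ such that $\xi_t=(e_t)_\#\Xi$ has law $\PP_t$ for all $t$ and, almost surely, $\Xi$-almost every $\gamma$ is absolutely continuous with
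\[
\dot\gamma_t=v_t(\theta_{\gamma_t}\xi_t)\qquad\text{for a.e.\ }t.
\]
\end{thm}

Next we identify the infinitesimal structure of $\W_p$. Let $p'$ be the conjugate exponent of $p$, and let $\mathcal G_p(\PP)$ be the closure of $\{\D F:F\in\Cyl\}$ in $L^{p'}(\PP^\circ;\R^d)$.

\begin{thm}\label{thm:ac}
Let $1<p\le\infty$. A curve $(\PP_t)$ in $\Ps$ is absolutely continuous for $\W_p$ if and only if it solves \eqref{eq:CE} with some $v$ such that $\int_0^1\|v_t\|_{L^p(\PP_t^\circ)}\,dt<\infty$. In that case its metric derivative is, for a.e.\ $t$,
\begin{equation}\label{eq:speed}
|\dot\PP_t|=\sup\Big\{\frac d{dt}\int F\,d\PP_t\;:\;F\in\Cyl,\ \|\D F\|_{L^{p'}(\PP_t^\circ)}\le1\Big\}.
\end{equation}
Every such $v$ satisfies $\|v_t\|_{L^p(\PP_t^\circ)}\ge|\dot\PP_t|$ for a.e.\ $t$, and one of them gives equality. For $p<\infty$ this field is unique, and it is characterised by $|v_t|^{p-2}v_t\in\mathcal G_p(\PP_t)$ for a.e.\ $t$.
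\end{thm}

In particular, the tangent space of $(\Ps,\W_2)$ at $\PP$ is the Hilbert space $\mathcal G_2(\PP)$. Finally, we obtain dual formulas. Let $\Cyl_{[0,1]}$ be the space of finite sums $F_t=\sum_ja_j(t)F^j$ with $a_j\in C^1([0,1])$ and $F^j\in\Cyl$.

\begin{thm}\label{thm:dual}
Let $\PP_0,\PP_1\in\Ps$.
\begin{enumerate}[(i)]
\item Let $L$ be a Lagrangian with $L(z)/|z|\to\infty$ as $|z|\to\infty$, and let $H$ be its convex conjugate. Then
\[
\C_L(\PP_0,\PP_1)=\sup\Big\{\int F_1\,d\PP_1-\int F_0\,d\PP_0\Big\},
\]
the supremum being over all $F\in\Cyl_{[0,1]}$ with
\begin{equation}\label{eq:HJ}
\int\partial_tF_t\,d\PP+\int H(\D F_t)\,d\PP^\circ\le0\qquad\text{for all }t\in[0,1],\ \PP\in\Ps.
\end{equation}
\item $\W_1(\PP_0,\PP_1)=\sup\big\{\int F\,d\PP_1-\int F\,d\PP_0:F\in\Cyl,\ \sup_\M|\D F|\le1\big\}$.
\end{enumerate}
\end{thm}

Part (i) covers $\W_p$ for $1<p\le\infty$, the case $p=\infty$ through $L_r=\infty\cdot\one_{\{|z|>r\}}$. Example \ref{ex:sharp} shows that Theorem \ref{thm:ac} is false for $p=1$. It also shows that Theorem \ref{thm:main} becomes false if one admits only velocity fields whose dynamics is uniquely solvable.

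The proof of Theorem \ref{thm:super} has three steps. We first lift a solution of \eqref{eq:CE} to a law on curves in $\M$, and make this law stationary by averaging over large cubes. The Palm measures of the resulting process are probability measures, and they solve a continuity equation along the orbits of the shift. We then prove a superposition principle for this second equation, which gives the path of a typical unit of mass. In the last step Campbell's formula turns that path into $\Xi$.

\subsection{Connection to the literature.}
Equivariant optimal transport with a fixed joint law was developed in \cite{HS13,H16}. The metric $\W_p$, existence of optimal couplings, displacement interpolation and a static duality for the outer problem are due to \cite{EHJM}. The description of equivariant couplings by Palm measures is due to Last and Thorisson \cite{LT09}. The idea of using it for a dynamical formula, and the gradient $\nabla_\Omega$ below, come from \cite{HM}. Corollary \ref{cor:fixed} removes the regularity assumptions and the factor $\R^d$ from the formula which \cite{HM} proves on a fixed probability space.

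For random \emph{probability} measures, Lacker, Shkolnikov and Zhang \cite{LSZ23} and Pinzi and Savar\'e \cite{PS25} proved two-level superposition principles. The latter paper also contains a Benamou--Brenier formula and a description of tangent spaces in that setting. We follow these works in embedding the space of measures into $\R^\N$, where a theorem of Ambrosio and Trevisan \cite{AT14} is available. Their results do not cover infinite mass, costs per volume or the stationarity constraint. The Hahn--Banach argument for Theorem \ref{thm:ac} is modelled on \cite[Theorem 8.3.1]{AGS08}.

The gradient $\nabla F$ is the usual one on configuration spaces \cite{AKR98}. Formally, $\D F$ is the derivative of $\int F(\theta_x\xi)\,dx$ with respect to a particle at the origin, an expression familiar from Varadhan's non-gradient method \cite[Chapter 7]{KL99}. Theorem \ref{thm:dual}(i) is a stationary form of the classical duality with Hamilton--Jacobi subsolutions, cf.\ \cite[Chapter 7]{Vi09}. Part (ii) has a lattice counterpart for Ornstein's $\bar d$-distance, see Austin \cite[Proposition 4.1]{Au26}, where functions that are Lipschitz on a box are used in a similar way. A Wasserstein distance per volume for spin systems is studied in \cite{HL25}. The Benamou--Brenier type distances of \cite{HSt25,EHS26} between stationary point processes are non-local, being based on births and deaths, and differ from $\W_p$.

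\subsection{Structure of the article.}
Section \ref{sec:setup} collects notation and tools. Section \ref{sec:plans} relates equivariant couplings to random paths under Palm measures. Theorems \ref{thm:super} and \ref{thm:main} are proved in Section \ref{sec:CE}, Theorem \ref{thm:ac} in Section \ref{sec:metric}, and Theorem \ref{thm:dual} in Section \ref{sec:dual}.

\section{Setup}\label{sec:setup}

With the vague topology $\M$ is Polish, and $(x,\xi)\mapsto\theta_x\xi$ is continuous. Fix a sequence $(f_i)$ in $C_c^\infty(\R^d)$ with two properties: every $f\in C_c^1(\R^d)$ is a $C^1$-limit of members supported in a common ball, and on every ball some nonnegative member is at least one. Then
\[
\iota:\M\to\R^\N,\qquad\iota(\xi)=(\xi(f_i))_{i\in\N},
\]
is a homeomorphism onto a closed set. Indeed, if $\iota(\xi_n)$ converges, then $(\xi_n)$ is vaguely relatively compact by the second property and has only one limit point by the first.

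A probability space $(\Omega,\Q)$ is called \emph{admissible} if $\Omega$ is Polish and $\Q$ is invariant under a jointly continuous action $(\theta_x)_{x\in\R^d}$. A Borel map $\xi:\Omega\to\M$ is \emph{equivariant} if $\xi(\theta_x\omega)=\theta_x\xi(\omega)$. Equivariant random measures on $\R^d\times\R^d$ and on $\Gamma$ are defined likewise, using the shifts $(y,y')\mapsto(y-x,y'-x)$ and $\gamma\mapsto\gamma-x$. The set $\cpl(\xi,\eta)$ consists of the equivariant random measures on $\R^d\times\R^d$ whose marginals are almost surely $\xi$ and $\eta$. The infimum \eqref{eq:static} is taken over admissible spaces. In \cite{HM} the space $\Omega$ is only required to be metrizable. This gives the same value, since any $\q$ can be realised as the identity on the Polish space of locally finite measures on $\R^d\times\R^d$.

The Palm measure of an equivariant $\xi$ is $\Q_\xi(A)=\E_\Q\int_{\Lambda_1}\one_A(\theta_x\omega)\,\xi(dx)$. Its total mass is the intensity of $\xi$, and it satisfies Campbell's formula
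\begin{equation}\label{eq:campbell}
\E_\Q\int h(\theta_x\omega,x)\,\xi(dx)=\iint h(\omega,x)\,dx\,\Q_\xi(d\omega)
\end{equation}
for nonnegative or integrable $h$, see \cite{LT09}. Since $(\omega,x)\mapsto(\theta_x\omega,x)$ is a Borel bijection, $\Q_\xi$ determines the measure $\Q(d\omega)\xi(\omega,dx)$. Hence it determines $\xi$ almost surely. For a stationary law $\PP$ we let $\PP^\circ$ be the Palm measure of the identity on $(\M,\PP)$. If $\xi\sim\PP$, then $\xi_\#\Q_\xi=\PP^\circ$.

\begin{lem}\label{lem:cyl}
\begin{enumerate}[(i)]
\item For $F\in\Cyl$ the function $\D F$ is continuous, and $|\D F|\le\sum_j\|\partial_j\Psi\|_\infty\|\nabla\varphi_j\|_{L^1}$. For $\PP\in\Ps$ and $v\in L^1(\PP^\circ;\R^d)$,
\[
\int\D F\cdot v\,d\PP^\circ=\iint\nabla F(\xi,x)\cdot v(\theta_x\xi)\,\xi(dx)\,\PP(d\xi).
\]
\item There is a countable set $\Cyl_0\subset\Cyl$ which determines weak convergence of probability measures on $\M$, and such that for each $F\in\Cyl$ there are $F_n\in\Cyl_0$ with $F_n\to F$ and $\D F_n\to\D F$ boundedly and pointwise.
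\item For $h\in C_b(\M)$, $h\ge0$, the map $\PP\mapsto\int h\,d\PP^\circ$ is weakly lower semicontinuous on stationary laws. The map $\PP\mapsto\PP^\circ$ is weakly continuous on $\Ps$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from dominated convergence and \eqref{eq:campbell}. For (ii), take the $\varphi_j$ among the $f_i$, and take $\Psi$ in a countable $C^1$-dense subset of $C_c^1(\R^k)$. These functions determine convergence because $\iota$ is an embedding. The approximation follows by cutting off $\Psi$ and approximating the $\varphi_j$.

For (iii), fix $0\le\chi\in C_c(\R^d)$ with $\int\chi=1$. By \eqref{eq:campbell}, $\int h\,d\PP^\circ$ is the $\PP$-integral of the nonnegative continuous function $\xi\mapsto\int\chi(x)h(\theta_x\xi)\,\xi(dx)$. On $\Ps$ all Palm measures have mass one, so we may apply lower semicontinuity to both $h$ and $\|h\|_\infty-h$.
\end{proof}

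We will use twice that, for probability measures $\Q_n$ on a Polish space with a continuous action, every weak limit point of
\begin{equation}\label{eq:average}
\bar\Q_n=n^{-d}\int_{\Lambda_n}(\theta_x)_\#\Q_n\,dx
\end{equation}
is invariant. The reason is that a fixed shift changes $\bar\Q_n$ by $O(1/n)$ in total variation. We also need the following result.

\begin{thm}[{\cite[Theorem 7.1]{AT14}}]\label{thm:AT}
Let $(\nu_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures on $\R^\N$. Let $c^i:[0,1]\times\R^\N\to\R$ be Borel with $\int_0^1\int|c^i_t|\,d\nu_t\,dt<\infty$ for each $i$. Assume that
\[
\int\Psi\,d\nu_t-\int\Psi\,d\nu_s=\int_s^t\!\!\int\sum_i\partial_i\Psi\,c^i_r\,d\nu_r\,dr
\]
for all $s<t$ and all $C_b^1$ functions $\Psi$ of finitely many coordinates. Then there is a probability measure on $C([0,1];\R^\N)$ with time marginals $\nu_t$, concentrated on curves $y$ with $y^i_t-y^i_s=\int_s^tc^i_r(y_r)\,dr$ for all $i$ and all $s<t$.
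\end{thm}

\section{Couplings and Palm measures}\label{sec:plans}

Fix an admissible space $(\Omega,\Q)$ and an equivariant $\xi$ of unit intensity. This section is a version for paths of the correspondence in \cite[Theorem 4.1]{LT09} and \cite[Corollary 3.2]{HM}.

\begin{defi}
A \emph{plan} for $\xi$ is a probability measure $\Pi$ on $\Omega\times\Gamma$ with first marginal $\Q_\xi$, under which the path $X$ is absolutely continuous, $X_0=0$ and $\E_\Pi\int_0^1|\dot X_t|\,dt<\infty$. Writing $\Pi=\Q_\xi(d\omega)K(\omega,dX)$, we associate with it the equivariant random measure on $\Gamma$
\[
\Xi(\omega)=\iint\delta_{x+X}\,K(\theta_x\omega,dX)\,\xi(\omega,dx),\qquad\text{and}\qquad\xi_t=(e_t)_\#\Xi .
\]
\end{defi}

\begin{lem}\label{lem:plan}
Let $\Pi$ be a plan. For each $t$ and each nonnegative or integrable $h$,
\begin{equation}\label{eq:plan}
\E_\Q\int h(\theta_{\gamma_t}\omega,\gamma_t,\gamma-\gamma_0)\,\Xi(d\gamma)=\E_\Pi\int h(\theta_{X_t}\omega,y,X)\,dy .
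\end{equation}
Almost surely, $(\xi_t)$ is a continuous curve in $\M$ starting at $\xi$. Each $\xi_t$ has unit intensity, and $\Q_{\xi_t}$ is the law of $\theta_{X_t}\omega$ under $\Pi$. Moreover, $(e_s,e_t)_\#\Xi\in\cpl(\xi_s,\xi_t)$, and its $L$-cost is $\E_\Pi L(X_t-X_s)$.
\end{lem}

\begin{proof}
By \eqref{eq:campbell} the left side of \eqref{eq:plan} equals $\E_\Pi\int h(\theta_{X_t}\omega,x+X_t,X)\,dx$, and we substitute $y=x+X_t$.

The $R$-neighbourhood of a curve of length $\ell$ is covered by at most $1+\ell$ balls of radius $R+1$. By \eqref{eq:plan} with $t=0$, the paths which meet a given ball therefore have finite expected $\Xi$-mass. We set $\Xi=0$ on the invariant null set where this mass is infinite for some ball. Then $t\mapsto\xi_t$ is vaguely continuous by dominated convergence. The remaining claims are special cases of \eqref{eq:plan}.
\end{proof}

\begin{lem}\label{lem:straight}
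Let $\q\in\cpl(\xi,\eta)$ with $\E_\Q\int_{\Lambda_1\times\R^d}|y-x|\,d\q<\infty$. Then there is a plan with straight paths $X_t=tz$ such that $(e_0,e_1)_\#\Xi=\q$ almost surely.
\end{lem}

\begin{proof}
For Borel $A\subset\Omega\times\R^d$, the measure $B\mapsto\E_\Q\int\one_B(x)\one_A(\theta_x\omega,y-x)\,d\q$ is translation invariant. So it equals $\pi(A)\Leb$, where $\pi$ is a probability measure with first marginal $\Q_\xi$. Hence
\[
\E_\Q\int h(\theta_x\omega,x,y-x)\,\q(dx,dy)=\iint h(\omega,x,z)\,dx\,\pi(d\omega,dz).
\]
Let $\Pi$ be the law of $(\omega,(tz)_t)$ under $\pi$. By \eqref{eq:plan}, the same identity holds with $(e_0,e_1)_\#\Xi$ in place of $\q$. As $(\omega,x,y)\mapsto(\theta_x\omega,x,y-x)$ is a Borel bijection, the two random measures agree almost surely.
\end{proof}

Every Lagrangian satisfies $L(z)\ge a|z|-b$ with some $a>0$. Thus Lemma \ref{lem:straight} applies to any coupling of finite cost. For $L=|\cdot|^p$ the next lemma is contained in \cite{EHJM}.

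\begin{lem}\label{lem:exist}
The infima defining $\C_L(\PP_0,\PP_1)$ and $\W_\infty(\PP_0,\PP_1)$ are attained when they are finite.
\end{lem}

\begin{proof}
Let $(\q_n)$ be a minimising sequence. Since $\E\q_n(B\times\R^d)=\Leb(B)$, a subsequence converges in law to a random measure $\q$, which is stationary under diagonal shifts. The first moments $\E\int_{\Lambda_1\times\R^d}|y-x|\,d\q_n$ are bounded by some $C$. By Lemma \ref{lem:straight} and \eqref{eq:plan}, for $0\le f\in C_c(\R^d)$,
\[
\E\int_{\{|y-x|>R\}}\big(f(x)+f(y)\big)\,d\q_n\le2C\|f\|_{L^1}/R .
\]
Inserting a continuous cutoff in $y-x$ and letting $R\to\infty$, we see that $\int f(x)\,d\q_n\to\int f(x)\,d\q$ in law, and likewise for $f(y)$. So the marginals of $\q$ have laws $\PP_0$ and $\PP_1$.

The cost can be written as $\E\int\chi(x)L(y-x)\,d\q$ with $0\le\chi\in C_c(\R^d)$ and $\int\chi=1$. It is therefore lower semicontinuous, and $\q$ is optimal. For $\W_\infty$ apply this semicontinuity to $L_r$ for each $r>\W_\infty(\PP_0,\PP_1)$.
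\end{proof}

\section{Continuity equation}\label{sec:CE}

We begin with the passage from paths to velocity fields.

\begin{prop}\label{prop:project}
Let $\Pi$ be a plan, $\PP_t$ the law of $\xi_t$, and $Y_t=\xi_t(\theta_{X_t}\omega)$. Let $v$ be a Borel map such that $v_t(Y_t)$ is the conditional expectation of $\dot X_t$ given $(t,Y_t)$ under $dt\otimes\Pi$. Then $(\PP_t,v_t)$ solves \eqref{eq:CE}, and for every Lagrangian
\begin{equation}\label{eq:jensen}
\int_0^1\!\!\int L(v_t)\,d\PP_t^\circ\,dt\le\E_\Pi\int_0^1L(\dot X_t)\,dt .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:plan}, $(\PP_t)$ is a weakly continuous curve in $\Ps$ and $Y_t\sim\PP_t^\circ$. Jensen's inequality gives \eqref{eq:jensen} and the integrability of $v$. For $\varphi\in C_c^\infty(\R^d)$, \eqref{eq:plan} gives
\[
\E_\Q\int_0^1\!\!\int|\nabla\varphi(\gamma_t)|\,|\dot\gamma_t|\,\Xi(d\gamma)\,dt=\|\nabla\varphi\|_{L^1}\E_\Pi\int_0^1|\dot X_t|\,dt<\infty .
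\]
So for $F\in\Cyl$ the function $t\mapsto F(\xi_t)$ is almost surely absolutely continuous, with integrable derivative $\int\nabla F(\xi_t,\gamma_t)\cdot\dot\gamma_t\,\Xi(d\gamma)$. Apply \eqref{eq:plan} to $h(\omega,y,X)=\nabla F(\theta_{-y}\xi_t(\omega),y)\cdot\dot X_t$. For a.e.\ $t$ the expected derivative is then
\[
\E_\Pi\big[\D F(Y_t)\cdot\dot X_t\big]=\int\D F\cdot v_t\,d\PP_t^\circ.\qedhere
\]
\end{proof}

For the converse we first lift a solution to the Polish space $\mathcal C=C([0,1];\M)$. The shifts act continuously on $\mathcal C$, simultaneously at all times. Given $v$, let $\mathcal S\subset\mathcal C$ be the set of curves such that $\int_0^1\int_B|v_t(\theta_x\xi_t)|\,\xi_t(dx)\,dt<\infty$ for all bounded $B$ and
\begin{equation}\label{eq:pathwise}
\xi_t(f)-\xi_s(f)=\int_s^t\!\!\int\nabla f(x)\cdot v_r(\theta_x\xi_r)\,\xi_r(dx)\,dr\qquad\text{for all }f\in C_c^1(\R^d),\ s<t.
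\end{equation}
It suffices to require \eqref{eq:pathwise} for the $f_i$ and for rational times. Thus $\mathcal S$ is Borel. It is also shift invariant.

\begin{prop}\label{prop:lift}
For every solution of \eqref{eq:CE} there is a shift invariant probability measure $\Q$ on $\mathcal C$ with time marginals $\PP_t$ and $\Q(\mathcal S)=1$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of all probability measures on $\mathcal C$, invariant or not, with time marginals $\PP_t$ which are concentrated on $\mathcal S$. By \eqref{eq:campbell}, the integrability condition in the definition of $\mathcal S$ holds almost surely under any law with these marginals.

Step 1: $\mathcal K$ is not empty. Put $b^i_t(\xi)=\int\nabla f_i(x)\cdot v_t(\theta_x\xi)\,\xi(dx)$, and $b^i_t(\xi)=0$ where this integral does not converge absolutely. By \eqref{eq:campbell}, $b^i\in L^1(dt\,\PP_t)$. By \eqref{eq:CE} and Lemma \ref{lem:cyl}(i), Theorem \ref{thm:AT} applies to $\nu_t=\iota_\#\PP_t$ and $c^i_t=b^i_t\circ\iota^{-1}$, extended by zero. Almost every resulting curve lies in the closed set $\iota(\M)$ at all rational times, hence at all times. Pulling back by $\iota$ gives an element of $\mathcal K$.

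Step 2: $\mathcal K$ is tight. By the theorem of de la Vall\'ee Poussin, there is for each $i$ a superlinear function $\Theta_i$ with $M_i=\int_0^1\int\Theta_i(|b^i_t|)\,d\PP_t\,dt<\infty$. Under any element of $\mathcal K$, the law of $\xi_0(f_i)$ is the same and
\[
\E\int_0^1\Theta_i\Big(\Big|\frac d{dt}\xi_t(f_i)\Big|\Big)dt=M_i .
\]
By Markov's inequality and Arzel\`a--Ascoli, the laws of $t\mapsto\xi_t(f_i)$ are tight in $C([0,1])$. As $\iota$ identifies $\mathcal C$ with a closed subset of $C([0,1])^\N$, the set $\mathcal K$ is tight.

Step 3: $\mathcal K$ is closed. Let $\Q_n\in\mathcal K$ converge weakly to $\Q$. Then $\Q$ has time marginals $\PP_t$. Fix $i$ and $\varepsilon>0$, and choose $b\in C_b([0,1]\times\M)$ within $\varepsilon$ of $b^i$ in $L^1(dt\,\PP_t)$. The function
\[
1\wedge\sup_t\Big|\xi_t(f_i)-\xi_0(f_i)-\int_0^tb_r(\xi_r)\,dr\Big|
\]
is continuous on $\mathcal C$. Its expectation is at most $\varepsilon$ under each $\Q_n$, hence also under $\Q$. With $b^i$ in place of $b$, its $\Q$-expectation is thus at most $2\varepsilon$. Letting $\varepsilon\to0$ gives $\Q(\mathcal S)=1$.

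Step 4: Averaging. The laws $\PP_t$ and the set $\mathcal S$ are shift invariant. So the averages \eqref{eq:average} of a fixed element of $\mathcal K$ belong to $\mathcal K$. Any of their limit points has the required properties.
\end{proof}

We turn to the second lifting. Let $\Omega$ be a Polish space with a continuous action of $\R^d$. Write $C_b^1(\Omega)$ for the set of $G\in C_b(\Omega)$ whose gradient along the orbits, $\nabla_\Omega G(\omega)=\nabla_x|_{x=0}\,G(\theta_x\omega)$, exists and is bounded and continuous.

\begin{defi}
A Borel curve $(\mu_t)$ of probability measures on $\Omega$ and a Borel map $u:[0,1]\times\Omega\to\R^d$ solve the \emph{continuity equation on $\Omega$} if $\int_0^1\int|u_t|\,d\mu_t\,dt<\infty$ and
\begin{equation}\label{eq:CEO}
\int G\,d\mu_t-\int G\,d\mu_s=\int_s^t\!\!\int\nabla_\Omega G\cdot u_r\,d\mu_r\,dr,\qquad G\in C_b^1(\Omega),\ s<t.
\end{equation}
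\end{defi}

\begin{prop}\label{prop:orbit}
For every solution of \eqref{eq:CEO} there is a probability measure $\Pi$ on $\Omega\times\Gamma$ such that $\theta_{X_t}\omega\sim\mu_t$ for all $t$ and, $\Pi$-almost surely, $X_t=\int_0^tu_r(\theta_{X_r}\omega)\,dr$ for all $t$.
\end{prop}

\begin{proof}
Step 1: A random curve in $\Omega$. For $g\in C_b(\Omega)$ and $\varphi\in C_c^\infty(\R^d)$ let $g^\varphi(\omega)=\int g(\theta_y\omega)\varphi(y)\,dy$. Then $g^\varphi\in C_b^1(\Omega)$, and
\[
g^\varphi\circ\theta_{-x}=g^{\varphi(\cdot+x)},\qquad\nabla_\Omega g^\varphi=-(g^{\partial_k\varphi})_{k\le d}.
\]
Choose countably many $g_j\in C_b(\Omega)$ that separate points. The map $J=(g_j^{f_i})_{i,j}:\Omega\to\R^{\N\times\N}$ is continuous and injective. By the Lusin--Souslin theorem it is a Borel isomorphism onto a Borel set. Since $C_b^1(\Omega)$ is stable under composition with $C_b^1$ functions, \eqref{eq:CEO} allows us to apply Theorem \ref{thm:AT} to $J_\#\mu_t$ and the fields $(u_t\cdot\nabla_\Omega g_j^{f_i})\circ J^{-1}$.

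Let $y$ be the resulting random curve. Put $T=\{t:y_t\in J(\Omega)\}$ and $\omega_t=J^{-1}(y_t)$ for $t\in T$. Each fixed $t$ belongs to $T$ almost surely, and $\omega_t\sim\mu_t$. By Fubini's theorem, almost surely $T$ has full measure, contains $0$, and
\[
X_t=\int_0^tu_r(\omega_r)\,dr
\]
is well defined. Fix such a realisation. For $g=g_j$ and $s<t$ in $T$ we have
\begin{equation}\label{eq:weakODE}
g^\varphi(\omega_t)-g^\varphi(\omega_s)=\int_s^t\dot X_r\cdot\nabla_\Omega g^\varphi(\omega_r)\,dr .
\end{equation}
This holds for $\varphi=f_i$ by construction, and then for all $\varphi\in C_c^\infty(\R^d)$ by approximation.

Step 2: The curve stays on one orbit. We claim that $\omega_t=\theta_{X_t}\omega_0$ for $t\in T$. Fix $G=g_j^{\varphi}$, and let $A=\nabla_\Omega G$, $h(t)=G(\theta_{-X_t}\omega_t)$ and $\ell(s,t)=\int_s^t|\dot X_r|\,dr$. For $s<t$ in $T$, add and subtract $G(\theta_{-X_t}\omega_s)$. Using \eqref{eq:weakODE} for $\varphi(\cdot+X_t)$, and the ordinary chain rule for $r\mapsto G(\theta_{-X_r}\omega_s)$, we get
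\[
h(t)-h(s)=\int_s^t\dot X_r\cdot\big[A(\theta_{-X_t}\omega_r)-A(\theta_{-X_r}\omega_s)\big]\,dr .
\]
The components of $A\circ\theta_{-X_t}$ again satisfy \eqref{eq:weakODE}. Hence, for $r\in T\cap[s,t]$,
\[
|A(\theta_{-X_t}\omega_r)-A(\theta_{-X_t}\omega_s)|\le C\ell(s,t),\qquad
|A(\theta_{-X_t}\omega_s)-A(\theta_{-X_r}\omega_s)|\le C\ell(s,t),
\]
where $C$ depends only on $\|g_j\|_\infty$ and $\|\nabla^2\varphi\|_{L^1}$. It follows that $|h(t)-h(s)|\le2C\ell(s,t)^2$. Summing over fine partitions with points in $T$ shows that $h$ is constant on $T$. Thus $J(\theta_{-X_t}\omega_t)=J(\omega_0)$, which proves the claim. The law of $(\omega_0,X)$ is the required $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Take $\Omega=\mathcal C$ with the measure $\Q$ from Proposition \ref{prop:lift}, and let $\xi_t$ be the coordinate maps. Put $u_t=v_t\circ\xi_t$. We check that $(\Q_{\xi_t},u_t)$ solves \eqref{eq:CEO}. The integrability holds because $(\xi_t)_\#\Q_{\xi_t}=\PP_t^\circ$.

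Let $G\in C_b^1(\Omega)$ and $\chi\in C_c^\infty(\R^d)$ with $\int\chi=1$. For each $\omega\in\mathcal S$, use \eqref{eq:pathwise} with $f(x)=\chi(x)G(\theta_x\omega)$. Taking expectations and applying \eqref{eq:campbell} gives
\[
\int G\,d\Q_{\xi_t}-\int G\,d\Q_{\xi_s}=\int_s^t\!\!\iint\big[G\,\nabla\chi(x)+\chi(x)\nabla_\Omega G\big]\cdot u_r\,dx\,d\Q_{\xi_r}\,dr .
\]
Since $\int\nabla\chi=0$, this is \eqref{eq:CEO}.

Proposition \ref{prop:orbit} now provides a plan $\Pi$ for $\xi_0$ with
\begin{equation}\label{eq:ODEplan}
\theta_{X_t}\omega\sim\Q_{\xi_t},\qquad\dot X_t=v_t\big(\xi_t(\theta_{X_t}\omega)\big)\quad dt\otimes\Pi\text{-a.e.}
\end{equation}
Let $\Xi$ be the associated random measure. By Lemma \ref{lem:plan}, $(e_t)_\#\Xi$ and $\xi_t$ have the same Palm measure. So they agree almost surely for each $t$, and by continuity for all $t$ at once. Finally, \eqref{eq:plan} and \eqref{eq:ODEplan} show that $\dot\gamma_t=v_t(\xi_t(\theta_{\gamma_t}\omega))=v_t(\theta_{\gamma_t}\xi_t(\omega))$ holds $dt\,\Xi(d\gamma)\,\Q(d\omega)$-almost everywhere.
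\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a solution of \eqref{eq:CE}, take the plan in \eqref{eq:ODEplan}. Lemma \ref{lem:plan} and Jensen's inequality yield
\[
\C_L(\PP_0,\PP_1)\le\E_\Pi L(X_1)\le\E_\Pi\int_0^1L(\dot X_t)\,dt=\int_0^1\!\!\int L(v_t)\,d\PP_t^\circ\,dt .
\]
Conversely, let $\C_L(\PP_0,\PP_1)<\infty$. Take an optimal coupling (Lemma \ref{lem:exist}) and its straight plan (Lemma \ref{lem:straight}). Proposition \ref{prop:project} gives a solution joining $\PP_0$ to $\PP_1$ whose action is at most $\E_\Pi L(z)=\C_L(\PP_0,\PP_1)$.

The formula for $\W_p$, $p<\infty$, is the case $L=|\cdot|^p$. For $p=\infty$, Lemma \ref{lem:exist} shows that $\W_\infty\le r$ if and only if $\C_{L_r}=0$. By the first part, this holds if and only if some solution has $|v|\le r$ almost everywhere.
\end{proof}

The same tools settle the inner problem in \eqref{eq:static}.

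\begin{cor}\label{cor:fixed}
Let $\xi,\eta$ be equivariant with unit intensity on a fixed admissible space. For every Lagrangian,
\[
\inf_{\q\in\cpl(\xi,\eta)}\E_\Q\int_{\Lambda_1\times\R^d}L(y-x)\,d\q=\inf\int_0^1\!\!\int L(u_t)\,d\mu_t\,dt,
\]
where the right side is over the solutions of \eqref{eq:CEO} with $\mu_0=\Q_\xi$ and $\mu_1=\Q_\eta$. Along any such solution, each $\mu_t$ is the Palm measure of an equivariant random measure.
\end{cor}

\begin{proof}
Given a solution, Proposition \ref{prop:orbit} provides a plan with $\Q_{\xi_t}=\mu_t$. In particular $\xi_1=\eta$ almost surely, and ``$\le$'' follows from Lemma \ref{lem:plan} and Jensen's inequality. Conversely, take the straight plan of a coupling of finite cost. Let $\mu_t$ be the law of $\theta_{tz}\omega$, and $u$ the conditional expectation of $z$ given $(t,\theta_{tz}\omega)$. Then \eqref{eq:CEO} holds because $\frac d{dt}G(\theta_{tz}\omega)=z\cdot\nabla_\Omega G(\theta_{tz}\omega)$. Jensen's inequality gives ``$\ge$''.
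\end{proof}

\begin{rem}
Let $(\mathbb P_t,V_t)$ be a curve of probability measures on $\Omega\times\R^d$ and an integrable Borel field solving the equation of \cite[Definition 4.5]{HM}, with $\Omega$ Polish. Test it with $a(t)\chi(x/R)G(\omega)$, where $\chi$ is a cutoff, and let $R\to\infty$. The $\Omega$-marginals then solve \eqref{eq:CEO}, with $u_t$ the conditional expectation of the first component of $V_t$ given $\omega$. So, on Polish spaces, the boundedness and Lipschitz assumptions in \cite[Theorem 4.9, Corollary 4.11]{HM} can be dropped.
\end{rem}

The proof of Theorem \ref{thm:main} also identifies a space on which the outer infimum in \eqref{eq:static} is attained, namely $\M$ with an intermediate law of the geodesic.

\begin{cor}
Let $1<p<\infty$, and let $\q$ be optimal for $\W_p(\PP_0,\PP_1)<\infty$. Let $\xi_t$ and $v$ come from its straight plan. Then for a.e.\ $t$, almost surely,
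\[
\q=\int\delta_{(x-tv_t(\theta_x\xi_t),\;x+(1-t)v_t(\theta_x\xi_t))}\,\xi_t(dx).
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, equality holds in \eqref{eq:jensen}. Strict convexity forces $z=v_t(Y_t)$ almost everywhere. By \eqref{eq:plan}, for a.e.\ $t$ we have almost surely $\gamma_1-\gamma_0=v_t(\theta_{\gamma_t}\xi_t)$ for $\Xi$-almost every $\gamma$. The claim follows since the paths are straight.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $\PP_0=\delta_\Leb$, and let $\PP_1$ be the law of the counting measure of a uniformly shifted copy of $\mathbb Z^d$. Sending each point to the nearest atom shows $\W_\infty(\PP_0,\PP_1)\le\sqrt d/2$.

(a) Let $(\PP_t,v_t)$ be any solution joining $\PP_0$ to $\PP_1$. By Proposition \ref{prop:lift}, equation \eqref{eq:pathwise} has a random solution which starts at $\Leb$ and whose endpoint is not deterministic. So \eqref{eq:pathwise} has several solutions with the same initial value. If only uniquely solvable fields were admitted in Theorem \ref{thm:main}, the infimum would be infinite.

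(b) The curve $\RR_t=(1-t)\PP_0+t\PP_1$ is Lipschitz for $\W_1$, as one sees by mixing couplings. It does not solve \eqref{eq:CE} for any $v$. Otherwise Proposition \ref{prop:lift} would give continuous curves from $\Leb$ to a lattice within the closed set consisting of $\Leb$ and the shifted lattices. But $\Leb$ is isolated in this set.
\end{ex}

\section{Metric structure of $\Ps$}\label{sec:metric}

Let $1\le p\le\infty$. Lemma \ref{lem:plan}, \eqref{eq:ODEplan} and Minkowski's inequality show that every solution of \eqref{eq:CE} satisfies
\begin{equation}\label{eq:length}
\W_p(\PP_s,\PP_t)\le\|X_t-X_s\|_{L^p(\Pi)}\le\int_s^t\|v_r\|_{L^p(\PP_r^\circ)}\,dr .
\end{equation}
Together with Theorem \ref{thm:main}, this gives $\W_p=\min\int_0^1\|v_t\|_{L^p(\PP_t^\circ)}\,dt$. Solutions can be reversed and concatenated, so symmetry and the triangle inequality hold also for $p=\infty$.

\begin{lem}\label{lem:slope}
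Let $F\in\Cyl$ and $\PP,\RR\in\Ps$ with $\W_p(\PP,\RR)<\infty$. Then
\begin{equation}\label{eq:lip}
\Big|\int F\,d\RR-\int F\,d\PP\Big|\le\|\D F\|_\infty\W_p(\PP,\RR).
\end{equation}
If $p>1$ and $\W_p(\PP,\RR_n)\to0$, then
\[
\Big|\int F\,d\RR_n-\int F\,d\PP\Big|\le\big(\|\D F\|_{L^{p'}(\PP^\circ)}+o(1)\big)\W_p(\PP,\RR_n).
\]
\end{lem}

\begin{proof}
Join $\PP$ to $\RR$ by a minimiser from Theorem \ref{thm:main}. Then \eqref{eq:CE} and H\"older's inequality give \eqref{eq:lip}. For the second claim let $(\RR_{n,s})_{s\in[0,1]}$ be a minimiser joining $\PP$ to $\RR_n$. Again by H\"older's inequality,
\[
\Big|\int F\,d\RR_n-\int F\,d\PP\Big|\le\W_p(\PP,\RR_n)\sup_s\|\D F\|_{L^{p'}(\RR_{n,s}^\circ)}.
\]
By \eqref{eq:length}, $\W_p(\PP,\RR_{n,s})\le\W_p(\PP,\RR_n)$. So \eqref{eq:lip} and Lemma \ref{lem:cyl}(ii) show that $\RR_{n,s_n}\to\PP$ weakly for any sequence $(s_n)$. Since $|\D F|^{p'}\in C_b(\M)$, Lemma \ref{lem:cyl}(iii) shows that the supremum tends to $\|\D F\|_{L^{p'}(\PP^\circ)}$.
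\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By \eqref{eq:length}, a solution with $\int_0^1\|v_t\|_{L^p(\PP_t^\circ)}\,dt<\infty$ is absolutely continuous and satisfies $|\dot\PP_t|\le\|v_t\|_{L^p(\PP_t^\circ)}$ for a.e.\ $t$. Conversely, let $(\PP_t)$ be absolutely continuous.

Step 1: Differentiating cylinder functions. By \eqref{eq:lip}, the curve is weakly continuous and each function $\phi_F(t)=\int F\,d\PP_t$ is absolutely continuous. Consider a time $t$ at which $|\dot\PP_t|$ and all $\phi_F'(t)$, $F\in\Cyl_0$, exist. Almost every $t$ has this property. By Lemma \ref{lem:slope},
\[
\limsup_{h\to0}\frac{|\phi_F(t+h)-\phi_F(t)|}{|h|}\le|\dot\PP_t|\,\|\D F\|_{L^{p'}(\PP_t^\circ)}\qquad\text{for all }F\in\Cyl.
\]
Apply this to $F-F_n$, with $F_n$ from Lemma \ref{lem:cyl}(ii). It follows that $\phi_F'(t)$ exists for every $F\in\Cyl$ and equals $\lim_n\phi_{F_n}'(t)$. Let $m(t)$ denote the right side of \eqref{eq:speed}. Then $m(t)\le|\dot\PP_t|$. The function $m$ is measurable, since it is also the supremum over those $F\in\Cyl_0$ with $\|\D F\|_{L^{p'}(\PP_t^\circ)}<1$.

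Step 2: Construction of $v$. Let $\sigma=m(t)\,dt\,\PP_t^\circ$ and $M=\int_0^1m\,dt$. If $M=0$, take $v=0$. Otherwise consider finite sums $g_t=\sum_ja_j(t)\D F^j$ with bounded Borel $a_j$. We have
\[
\Big|\int_0^1\sum_ja_j\phi_{F^j}'\,dt\Big|\le\int_0^1m(t)\|g_t\|_{L^{p'}(\PP_t^\circ)}\,dt\le M^{1/p}\|g\|_{L^{p'}(\sigma)} .
\]
By Hahn--Banach, this functional of $g$ is represented by some $w$ with $\|w\|_{L^p(\sigma)}\le M^{1/p}$. Put $v_t=m(t)w_t$, with $v_t=0$ where $m(t)=0$. Taking $g=\one_{[s,t]}\D F$ gives \eqref{eq:CE}. H\"older's inequality gives $\int_0^1\|v_t\|_{L^p(\PP_t^\circ)}\,dt\le M$. Since $m(t)\le|\dot\PP_t|\le\|v_t\|_{L^p(\PP_t^\circ)}$, these three functions agree almost everywhere.

Step 3: Tangent vectors. Let $p<\infty$, and let $v$ be any field as in the statement. For a.e.\ $t$ we have $\phi_F'(t)=\int\D F\cdot v_t\,d\PP_t^\circ$ for all $F\in\Cyl_0$, and hence for all $F\in\Cyl$. Therefore
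\[
|\dot\PP_t|=\max\Big\{\int g\cdot v_t\,d\PP_t^\circ:g\in\mathcal G_p(\PP_t),\ \|g\|_{L^{p'}(\PP_t^\circ)}\le1\Big\},
\]
the maximum being attained by reflexivity. By the equality case of H\"older's inequality, it equals $\|v_t\|_{L^p(\PP_t^\circ)}$ if and only if $|v_t|^{p-2}v_t\in\mathcal G_p(\PP_t)$. Uniqueness follows from strict convexity of $L^p$, since \eqref{eq:CE} is affine in $v$.
\end{proof}

\begin{rem}
By \cite{EHJM}, two stationary point processes at finite distance are joined by a constant speed geodesic of point processes. Theorem \ref{thm:ac} thus shows that, for $1<p<\infty$, the minimum in Theorem \ref{thm:main} does not change if one allows only curves of point processes between them.
\end{rem}

\section{Duality}\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{thm:dual}(i)]
The function $H$ is finite, hence continuous. Denote the supremum by $S$. It is not $-\infty$, since $F_t=-tH(0)$ satisfies \eqref{eq:HJ}. Along a solution of \eqref{eq:CE}, the product rule, Young's inequality and \eqref{eq:HJ} give
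\[
\int F_1\,d\PP_1-\int F_0\,d\PP_0=\int_0^1\Big[\int\partial_tF_t\,d\PP_t+\int\D F_t\cdot v_t\,d\PP_t^\circ\Big]dt\le\int_0^1\!\!\int L(v_t)\,d\PP_t^\circ\,dt .
\]
So $S\le\C_L$ by Theorem \ref{thm:main}. For the converse assume $S<\infty$.

Step 1: Minimax. Let $\mathcal K$ be the set of probability measures $\mathbf R$ on $[0,1]\times\M$ which are invariant under shifts of the second variable and have intensity $\lambda(\mathbf R)=\int\xi(\Lambda_1)\,d\mathbf R\le1$. This set is convex and weakly compact. Let $\mathbf R^\circ$ be the Palm measure of $\xi$ under $\mathbf R$; it has mass $\lambda(\mathbf R)$. For $F\in\Cyl_{[0,1]}$ put $N(F)=\sup_{t,\xi}H(\D F_t(\xi))$ and
\begin{align*}
\ell_{\mathbf R}(F)&=\int F_1\,d\PP_1-\int F_0\,d\PP_0-\int\partial_tF\,d\mathbf R,\\
\mathcal L(\mathbf R,F)&=\ell_{\mathbf R}(F)-\int H(\D F)\,d\mathbf R^\circ-(1-\lambda(\mathbf R))N(F).
\end{align*}
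The last term accounts for intensity lost in weak limits. The function $\mathcal L$ is concave in $F$ and affine in $\mathbf R$. Moreover,
\[
\mathcal L(\mathbf R,F)=\ell_{\mathbf R}(F)-N(F)+\int\big(N(F)-H(\D F)\big)\,d\mathbf R^\circ,
\]
so $\mathcal L$ is lower semicontinuous in $\mathbf R$ by the proof of Lemma \ref{lem:cyl}(iii).

Given $F$, let $c$ be the supremum over $t$ and $\PP$ of the left side of \eqref{eq:HJ}. Then $F_t-ct$ satisfies \eqref{eq:HJ}. Choosing $\mathbf R=\delta_t\otimes\PP$, we obtain
\[
\min_{\mathbf R\in\mathcal K}\mathcal L(\mathbf R,F)\le\int F_1\,d\PP_1-\int F_0\,d\PP_0-c\le S .
\]
By Fan's minimax theorem \cite[Theorem 2]{Fa53}, there is a single $\mathbf R\in\mathcal K$ with $\mathcal L(\mathbf R,F)\le S$ for all $F$. Write $\ell=\ell_{\mathbf R}$.

Step 2: No intensity is lost. If $\|\D F\|_\infty\le1$, then $\ell(F)\le S+\max_{|z|\le1}H(z)$. By linearity, $|\ell(F)|\le C\|\D F\|_\infty$ for all $F$. Taking $F_t=a(t)$ shows that the time marginal of $\mathbf R$ is Lebesgue measure. So $\mathbf R=dt\,\RR_t$ with stationary laws $\RR_t$, whose intensities we denote by $\lambda_t$.

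For $0\le\varphi\in C_c^\infty(\R^d)$ with $\int\varphi=1$, the functions
\begin{equation}\label{eq:tanh}
G_n(\xi)=n\tanh(\xi(\varphi)/n)\qquad\text{satisfy}\qquad G_n\uparrow\xi(\varphi),\quad|\D G_n|\le\|\nabla\varphi\|_{L^1}.
\end{equation}
Taking $F_t=a(t)G_n$ and letting $n\to\infty$ gives
\[
\Big|a(1)-a(0)-\int_0^1a'(t)\lambda_t\,dt\Big|\le C\|a\|_\infty\|\nabla\varphi\|_{L^1}.
\]
Dilating $\varphi$ makes the right side arbitrarily small. Hence $\lambda_t=1$ for a.e.\ $t$. So $\sigma=\mathbf R^\circ=dt\,\RR_t^\circ$ is a probability measure, and
\[
\ell(F)\le S+\int H(\D F)\,d\sigma\qquad\text{for all }F\in\Cyl_{[0,1]} .
\]

Step 3: The velocity field. Applying the last inequality to multiples of $F$ shows that $\ell(F)=0$ whenever $\D F=0$ $\sigma$-almost everywhere. By Hahn--Banach, $\D F\mapsto\ell(F)$ extends to a linear functional $\bar\ell$ on $L^\infty(\sigma;\R^d)$ with
\begin{equation}\label{eq:dominated}
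\bar\ell(g)\le S+\int H(g)\,d\sigma .
\end{equation}
In particular $\bar\ell$ is bounded. If $A_n\downarrow\emptyset$, then $\limsup_n\bar\ell(z\one_{A_n})\le S+H(0)$ for every $z\in\R^d$. By scaling, $\bar\ell(z\one_{A_n})\to0$. The Radon--Nikodym theorem therefore gives $v\in L^1(\sigma;\R^d)$ with $\bar\ell(g)=\int g\cdot v\,d\sigma$.

Let $(z_k)$ be dense in $\R^d$. Choosing simple functions $g$ in \eqref{eq:dominated} gives $\int\max_{k\le n}(z_k\cdot v-H(z_k))\,d\sigma\le S$. Since $L$ is the conjugate of $H$, monotone convergence yields $\int L(v)\,d\sigma\le S$.

Step 4: The curve. For $G\in\Cyl$ let $\phi_G(t)=\int G\,d\PP_0+\int_0^t\int\D G\cdot v_r\,d\RR_r^\circ\,dr$. The identity $\ell(F)=\int\D F\cdot v\,d\sigma$ for all $F_t=a(t)G$ says that $\int G\,d\RR_t=\phi_G(t)$ for a.e.\ $t$, and that $\phi_G(1)=\int G\,d\PP_1$.

Let $T$ be the set of full measure on which $\RR_t\in\Ps$ and $\int G\,d\RR_t=\phi_G(t)$ for all $G\in\Cyl_0$. The stationary laws of intensity at most one form a compact set. For $t\notin T$ we may thus redefine $\RR_t$ as a limit point of $\RR_{t_n}$, where $T\ni t_n\to t$. Then $\int G\,d\RR_t=\phi_G(t)$ for all $t$ and all $G\in\Cyl_0$, hence for all $G\in\Cyl$ by Lemma \ref{lem:cyl}(ii). So $(\RR_t)$ is weakly continuous and joins $\PP_0$ to $\PP_1$.

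By \eqref{eq:tanh}, the intensity of each $\RR_t$ differs from one by at most $\|\nabla\varphi\|_{L^1}\|v\|_{L^1(\sigma)}$, so it equals one. Thus $(\RR_t,v_t)$ solves \eqref{eq:CE}, and Theorem \ref{thm:main} gives $\C_L\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}(ii)]
Denote the supremum by $S$. By \eqref{eq:lip}, $S\le\W_1$. Assume $S<\infty$. For an open cube $U$ consider the lower semicontinuous function
\[
\rho_U(\xi,\eta)=\sup\{\xi(\varphi)-\eta(\varphi):\varphi\in C_c^\infty(U),\ |\nabla\varphi|\le1\}.
\]

Step 1: A coupling on one cube. Let $(\varphi_j)$ be uniformly dense among these test functions, and put $\rho^k(\xi,\eta)=\max_{j\le k}|\xi(\varphi_j)-\eta(\varphi_j)|$. Then $\rho^k\uparrow\rho_U$. Suppose that $\Psi\in C_b^1(\R^k)$ is $1$-Lipschitz for the maximum norm, so that $\sum_j|\partial_j\Psi|\le1$. Then $F=\Psi(\xi(\varphi_1),\dots,\xi(\varphi_k))$ satisfies $|\nabla F(\xi,x)|\le\one_U(x)$. Hence $|\D F|\le\Leb(U)$, and
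\[
\Big|\int F\,d\PP_1-\int F\,d\PP_0\Big|\le\Leb(U)S.
\]
By truncation and mollification, these $\Psi$ suffice in the Kantorovich--Rubinstein theorem on $\R^k$. That theorem and disintegration give a coupling of $\PP_0$ and $\PP_1$ with $\E\rho^k\le\Leb(U)S$. The set of couplings is compact and the $\rho^k$ are continuous and increasing. Letting $k\to\infty$, we obtain a coupling with $\E\rho_U\le\Leb(U)S$.

Step 2: A stationary coupling. Let $U_r=(-r/2,r/2)^d$. If $V_1,\dots,V_N$ are disjoint open cubes in $U$, then $\sum_i\rho_{V_i}\le\rho_U$, by adding test functions. Splitting $\Lambda_n$ according to the cosets of $m\mathbb Z^d$, we deduce
\[
\int_{\Lambda_n}\rho_{U_m+x}\,dx\le m^d\rho_{U_{n+\sqrt n}}\qquad\text{for }m\le\sqrt n.
\]
Let $\Q_n$ be the coupling from Step 1 for $U_{n+\sqrt n}$. Its average \eqref{eq:average} is again a coupling of $\PP_0$ and $\PP_1$, and
\[
\int\rho_{U_m}\,d\bar\Q_n\le m^d(1+n^{-1/2})^dS.
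\]
A limit point is a stationary coupling $\Q$ on $\Omega=\M\times\M$ with $\E_\Q\rho_{U_m}\le m^dS$ for all $m$. Let $\xi,\eta$ be the coordinate maps on $\Omega$.

Step 3: An equivariant transport. Let $g:\Omega\to\R$ be bounded and Borel with $|g(\theta_x\omega)-g(\omega)|\le|x|$ for all $x$ and $\omega$. Choose $m^{-1/2}$-Lipschitz functions $0\le\chi_m\le1$ with compact support in $U_m$ and $m^{-d}\int\chi_m\to1$. The function $x\mapsto\chi_m(x)g(\theta_x\omega)$ has Lipschitz constant at most $1+\|g\|_\infty m^{-1/2}$. After mollification and normalisation it is a competitor for $\rho_{U_m}$. Taking expectations and using \eqref{eq:campbell}, we find
\[
\Big(\int\chi_m\Big)\Big(\int g\,d\Q_\xi-\int g\,d\Q_\eta\Big)\le(1+\|g\|_\infty m^{-1/2})\,m^dS .
\]
Hence $\int g\,d\Q_\xi-\int g\,d\Q_\eta\le S$.

As in \cite[Section 3]{HM}, put $\met(\omega,\omega')=\inf\{|z|:\theta_z\omega=\omega'\}\in[0,\infty]$. By continuity of the action, $\met$ is lower semicontinuous, and the infimum is attained when it is finite. Suppose that $\alpha,\beta\in C_b(\Omega)$ satisfy $\alpha(\omega)-\beta(\omega')\le\met(\omega,\omega')$. Then $g(\omega)=\inf_z(\beta(\theta_z\omega)+|z|)$ is upper semicontinuous, $1$-Lipschitz along orbits, and $\alpha\le g\le\beta$. So $\int\alpha\,d\Q_\xi-\int\beta\,d\Q_\eta\le S$.

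Kantorovich duality for lower semicontinuous costs \cite[Theorems 4.1 and 5.10]{Vi09} now gives a coupling $(\omega,\omega')$ of $\Q_\xi$ and $\Q_\eta$ with $\E\,\met(\omega,\omega')\le S$. By the Jankov--von Neumann theorem we can select $z$ measurably with $\theta_z\omega=\omega'$ and $|z|=\met(\omega,\omega')$. The law of $(\omega,(tz)_t)$ is a plan with $\Q_{\xi_1}=\Q_\eta$. By Lemma \ref{lem:plan}, $\W_1(\PP_0,\PP_1)\le\E|z|\le S$.
\end{proof}

\end{document}
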